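\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),leftmargin=*}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{Conj*}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\fpmod}{mod}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cat}[1]{\mathscr{#1}}
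\newcommand{\unit}{\mathbf{1}}
\newcommand{\Apoi}{\mathbb{A}^{1,+}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}

\title{Degenerations and the Nerves of Steel conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barthel, Hyslop and Ramzi that Balmer's Nerves of Steel conjecture fails for the free rigid commutative 2-ring on a pointed object. Of this category we use only the universal property: two filtrations on the universal pointed object yield two homological primes over each closed point of the Balmer spectrum. The proof needs neither the cobordism hypothesis nor Deligne's categories, and it works over any nonzero base, including fields of positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and main results}

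A prime ideal of a commutative ring is the kernel of a map to a field, and it determines that field up to extension. For a rigid tensor triangulated category $\cat K$, primes and fields lead to two separate spaces. The Balmer spectrum $\Spc(\cat K)$ consists of the prime thick $\otimes$-ideals \cite{Bal05}, while the homological spectrum $\Spc^h(\cat K)$ parametrizes the abelian residue fields of \cite{BKS19,Bal20b}. Taking kernels gives a surjection
\[
  \phi\colon \Spc^h(\cat K)\twoheadrightarrow \Spc(\cat K),
\]
and one is led to ask:
\begin{center}
  \emph{Does a prime determine its residue field?}
\end{center}
The positive answer suggested by the examples in \cite[Section 5]{Bal20b} became known as follows.

\begin{Conj*}[Nerves of Steel]
The map $\phi$ is a bijection whenever $\cat K$ is rigid.
\end{Conj*}

The conjecture holds under Schur-finiteness hypotheses, by work of Hyslop \cite{Hys26} and Balmer--Ni \cite{BN26}, but it is false in general. Hyslop \cite{Hys24} disproved a non-rigid version using the free category on a pointed object. Barthel, Hyslop and Ramzi \cite[Theorem A]{BHR26} then showed that $\phi$ is not injective for the free rational \emph{rigid} 2-ring on a pointed object. Their proof computes mapping spaces using the cobordism hypothesis and a Segalification formula, and then applies Deligne's semisimplicity theorem for $\mathrm{Rep}(GL_t)$ \cite{Del07}. Coulembier \cite{Cou26} found a more elementary counterexample, the homotopy category of an additive category given by generators and relations. His argument also rests on Deligne's theorem, together with results of Comes and Wilson \cite{CW12} on the indecomposable objects of $\mathrm{Rep}(GL_t)$ and their tensor products.

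We show that none of these inputs is needed.

\begin{thmx}\label{thmx:nos}
Let $\cat B$ be a nonzero rigid 2-ring, and let $\Apoi$ be the free rigid $\cat B$-algebra on a pointed object. Then $\Spc(\Apoi)$ has a closed point, and the fiber of $\phi$ over every closed point has at least two elements. In particular, $\phi$ is not injective for $\Apoi$, and the Nerves of Steel conjecture is false.
\end{thmx}

The case $\cat B=\cat D^b(\QQ)$ contains \cite[Theorem A]{BHR26}. One may equally take for $\cat B$ the category of finite spectra, or $\cat D^b(\mathbb F_p)$.

\subsection{Methodology}\label{ssec:methodology}

Write $f\colon\unit\to X$ for the universal pointed object. We will find two residue fields over the same prime such that $f$ is injective in one and zero in the other. They come from the following result, proved as Theorem~\ref{thm:degenerations}.

\begin{thmx}\label{thmx:deg}
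There are 2-ring maps $\alpha,\beta\colon\Apoi\to\Apoi$ such that:
\begin{enumerate}
\item $\alpha(f)$ is split injective and $\beta(f)=0$;
\item every object $z$ lies in the thick subcategory generated by $\alpha(z)$, and also in the one generated by $\beta(z)$.
\end{enumerate}
\end{thmx}

The map $\beta$ replaces $f$ by zero. The map $\alpha$ adds to $X$ the contractible complex $\unit\to\unit$, lets the base point hit its target, and then replaces the differential by zero. Both operations amount to taking an associated graded, and (b) holds because a finitely filtered object is built from its graded pieces. By (b), pulling back along $\alpha$ or $\beta$ can only shrink a prime, so it fixes every minimal prime. By (a), the two pullbacks of a residue field are different. This gives Theorem~\ref{thmx:nos}.

Several ingredients have precedents. The test object $\unit\to X$ comes from \cite{Hys24,BHR26}. The map $\beta$ is essentially the comparison functor of \cite[Section 5]{BHR26}, which is shown there to be conservative at the generic point by a grading argument on mapping spectra. Separating two homological primes by means of two tensor functors is the method of the second proof of the main theorem in \cite{Cou26}, where the generator is sent to an object of the form $Y\oplus\unit$. Comparing $X$ with $X\oplus\unit\oplus\Sigma\unit$ through a differential is in the spirit of the Duflo--Serganova functors as used in \cite{EHS20}. What we add is that $\alpha$ and $\beta$ are both degenerations of the identity functor. This lets us work at an arbitrary closed point, so we never have to prove that a particular category is local.

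\subsection{Structure of the document}

Section~\ref{sec:prelim} recalls the two spectra. Section~\ref{sec:free} constructs $\alpha$ and $\beta$. Section~\ref{sec:comparison} deduces Theorem~\ref{thmx:nos}, and ends with a complement on localizations that is not needed for the proof.

\subsection{Conventions and notation}

A \emph{2-ring} is an essentially small, idempotent complete, stably symmetric monoidal $\infty$-category, and maps of 2-rings are exact symmetric monoidal functors. A 2-ring is \emph{rigid} if all its objects are dualizable. A \emph{rigid $\cat B$-algebra} is a rigid 2-ring with a map from $\cat B$. The spectra of a 2-ring are those of its homotopy category. All tensor triangulated categories (tt-categories) are essentially small and rigid, and $\thick(z)$ denotes the thick subcategory generated by $z$.

\section{Preliminaries on Tensor Triangular Geometry}\label{sec:prelim}

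Throughout this section, $\cat K$ is a tt-category. All of the material is known.

\subsection{The Balmer spectrum}

The preimage of a prime thick $\otimes$-ideal under a tt-functor is again prime. The only other fact we need about $\Spc(\cat K)$ is a consequence of Zorn's lemma.

\begin{proposition}[{\cite[Propositions 2.3, 2.9, 2.11]{Bal05}}]\label{prop:closed}
The closed points of $\Spc(\cat K)$ are the primes that are minimal under inclusion. If $\cat K\neq0$, there is at least one.
\end{proposition}

\subsection{The homological spectrum}

Let $\fpmod(\cat K)$ be the abelian category of finitely presented additive presheaves on $\cat K$, and let $h\colon\cat K\to\fpmod(\cat K)$ be the Yoneda embedding. We recall from \cite[Section 2]{Bal20b} that $\fpmod(\cat K)$ has a tensor product for which $h$ is monoidal and each functor $-\otimes h(z)$ is exact. Moreover, a tt-functor $\theta\colon\cat K\to\cat K$ extends to an exact monoidal endofunctor $\hat\theta$ of $\fpmod(\cat K)$ with $\hat\theta h\cong h\theta$.

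\begin{definition}[{\cite[Section 3]{Bal20b}}]
A \emph{homological prime} is a maximal proper Serre $\otimes$-ideal $\gm\subset\fpmod(\cat K)$. The set of these is $\Spc^h(\cat K)$, and the \emph{comparison map} is given by $\phi(\gm)=\{z\in\cat K : h(z)\in\gm\}$.
\end{definition}

A Serre $\otimes$-ideal is proper if and only if it does not contain $\unit$. By Zorn's lemma, every proper one is contained in a homological prime.

\begin{proposition}[{\cite[Corollary 3.9]{Bal20b}}]\label{prop:surj}
The map $\phi$ is a surjection from $\Spc^h(\cat K)$ onto $\Spc(\cat K)$.
\end{proposition}

The next lemma is a weak form of the naturality of $\phi$, for which see \cite[Section 5]{Bal20a}. We include a proof.

\begin{lemma}\label{lem:pullback}
Let $\theta\colon\cat K\to\cat K$ be a tt-functor and $\gm$ a homological prime. Then there is a homological prime $\gn\supseteq\hat\theta^{-1}(\gm)$ with $\phi(\gn)=\theta^{-1}(\phi(\gm))$.
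\end{lemma}

\begin{proof}
For $z\in\cat K$, let $N(z)$ be the kernel of $h(\mathrm{coev}_z)\colon\unit\to h(z\otimes z^\vee)$. We first claim that any homological prime $\mathfrak p$ contains exactly one of $h(z)$ and $N(z)$. It cannot contain both, because $\unit/N(z)$ embeds in $h(z)\otimes h(z^\vee)$. Suppose $h(z)\notin\mathfrak p$. Then $\{M : M\otimes h(z)\in\mathfrak p\}$ is a proper Serre $\otimes$-ideal containing $\mathfrak p$, so it equals $\mathfrak p$. Since $\mathrm{coev}_z\otimes z$ is split injective, $N(z)\otimes h(z)=0$. Hence $N(z)\in\mathfrak p$, proving the claim.

As $\hat\theta$ is exact and monoidal, $\hat\theta^{-1}(\gm)$ is a proper Serre $\otimes$-ideal. Let $\gn$ be a homological prime containing it. If $\theta(z)\in\phi(\gm)$, then $h(z)\in\hat\theta^{-1}(\gm)\subseteq\gn$. If $\theta(z)\notin\phi(\gm)$, then $\hat\theta N(z)\cong N(\theta z)$ lies in $\gm$ by the claim. Thus $N(z)\in\gn$, and so $h(z)\notin\gn$.
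\end{proof}

\section{Free Constructions}\label{sec:free}

In this section we prove Theorem~\ref{thmx:deg}. Fix a rigid 2-ring $\cat B$.

\subsection{The free rigid 2-ring on a pointed object}

By definition, $\Apoi$ is a rigid $\cat B$-algebra with a morphism $f\colon\unit\to X$ satisfying the following universal property. For every rigid $\cat B$-algebra $\cat C$, evaluation at $f$ is an equivalence from the space of $\cat B$-algebra maps $\Apoi\to\cat C$ to the space of pointed objects $\unit\to Y$ in $\cat C$.

\begin{definition}
A tt-functor $\theta\colon\cat K\to\cat K$ is a \emph{degeneration} if $z\in\thick(\theta z)$ for all $z\in\cat K$. A 2-ring endomorphism is a degeneration if it induces one on the homotopy category.
\end{definition}

\begin{theorem}\label{thm:degenerations}
There are degenerations $\alpha,\beta\colon\Apoi\to\Apoi$ such that $\alpha(f)$ is split injective and $\beta(f)=0$.
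\end{theorem}

The proof is given at the end of the section, after two lemmas on filtrations.

\subsection{Filtered objects}

Let $\cat C$ be a rigid 2-ring. A filtered object is a functor $M$ from the poset $\ZZ$ to $\Ind(\cat C)$. Its underlying object and its total associated graded are
\[
  u(M)=\colim_n M_n
  \qquad\text{and}\qquad
  \gr(M)=\bigoplus_n\cofib(M_{n-1}\to M_n).
\]
For $c\in\cat C$ and $n\in\ZZ$, let $c(n)$ be the filtered object that is zero in positions below $n$ and constant with value $c$ from position $n$ on. Then $u(c(n))\simeq c\simeq\gr(c(n))$. The canonical map
\[
  \tau\colon c(n+1)\to c(n)
\]
has $u(\tau)=\mathrm{id}_c$. On the other hand $\gr(\tau)=0$, since the graded pieces of its source and target sit in different positions.

We use the standard multiplicative properties of filtered objects.

\begin{proposition}[{\cite[Sections 3.1--3.2]{Lur15}; see also \cite{GP18,Mou21}}]\label{prop:day}
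Day convolution makes $\Fun(\ZZ,\Ind(\cat C))$ a presentably symmetric monoidal stable $\infty$-category, in which $c(m)\otimes d(n)\simeq(c\otimes d)(m+n)$. The functors $u$, $\gr$ and $c\mapsto c(0)$ are exact and symmetric monoidal, and the last one is fully faithful. Its composites with $u$ and with $\gr$ are equivalent, as symmetric monoidal functors, to the inclusion of $\cat C$ in $\Ind(\cat C)$.
\end{proposition}

(In \cite{Lur15} the coefficients are spectra. Tensoring with $\Ind(\cat C)$ gives the form above.)

Let $\Fil(\cat C)$ be the thick subcategory generated by the objects $c(n)$. These generators are closed under tensor products, and $c(n)$ has dual $c^\vee(-n)$. Hence $\Fil(\cat C)$ is a rigid 2-ring. It is a $\cat C$-algebra through $c\mapsto c(0)$, and $u$ and $\gr$ restrict to $\cat C$-algebra maps $\Fil(\cat C)\to\cat C$.

\begin{lemma}\label{lem:finite}
For every $M\in\Fil(\cat C)$ we have $u(M)\in\thick(\gr M)$.
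\end{lemma}

\begin{proof}
We have $M_n\simeq0$ for $n\ll0$, and $M_{n-1}\to M_n$ is an equivalence for $n\gg0$. Indeed, these conditions hold for the generators and are preserved by shifts, cofibers and retracts. So $u(M)$ is a finite iterated extension of the objects $\cofib(M_{n-1}\to M_n)$, each of which is a summand of $\gr(M)$.
\end{proof}

\subsection{Degenerating the universal pointed object}

By freeness, a filtration of $f$ spreads to a filtration of every object of $\Apoi$.

\begin{lemma}\label{lem:spread}
Let $\tilde f\colon\unit(0)\to\tilde X$ be a morphism in $\Fil(\Apoi)$ with $u(\tilde f)\simeq f$ as pointed objects. Then there is a degeneration $\theta\colon\Apoi\to\Apoi$ with $\theta(f)\simeq\gr(\tilde f)$.
\end{lemma}

\begin{proof}
Let $\Phi\colon\Apoi\to\Fil(\Apoi)$ be the $\cat B$-algebra map classifying $\tilde f$, and put $\theta=\gr\circ\Phi$. The $\cat B$-algebra map $u\circ\Phi$ classifies $u(\tilde f)\simeq f$, so it is equivalent to the identity. For every object $z$, Lemma~\ref{lem:finite} now gives
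\[
  z\simeq u(\Phi z)\in\thick(\gr\Phi z)=\thick(\theta z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerations}]
Form the cofiber sequence $\unit(1)\xrightarrow{\tau}\unit(0)\xrightarrow{\pi}Q$ in $\Fil(\Apoi)$, and consider the two pointed objects
\[
  a\colon\unit(0)\xrightarrow{(f(0),\,\pi)}X(0)\oplus Q
  \qquad\text{and}\qquad
  b\colon\unit(0)\xrightarrow{f(0)}X(0)\xrightarrow{\tau}X(-1).
\]
Since $u(\tau)$ is the identity, $u(Q)\simeq0$ and $u(a)\simeq f\simeq u(b)$. Since $\gr(\tau)=0$, we have $\gr(b)=0$, and $\gr(\pi)$ is split injective. It follows that $\gr(a)$ is split injective too. Applying Lemma~\ref{lem:spread} to $a$ and to $b$ gives $\alpha$ and $\beta$.
\end{proof}

\section{The Comparison Map}\label{sec:comparison}

\subsection{Two homological primes over a closed point}

The rest of the argument takes place in the homotopy category.

\begin{proposition}\label{prop:criterion}
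Let $f\colon\unit\to X$ be a morphism in a tt-category $\cat K$, and let $\alpha,\beta$ be degenerations of $\cat K$ with $\alpha(f)$ split injective and $\beta(f)=0$. Then for every closed point $\cat P\in\Spc(\cat K)$ we have $\alpha^{-1}(\cat P)=\cat P=\beta^{-1}(\cat P)$, and $\phi^{-1}(\cat P)$ has at least two elements.
\end{proposition}

\begin{proof}
If $\alpha(z)\in\cat P$, then $z\in\thick(\alpha z)\subseteq\cat P$. Thus $\alpha^{-1}(\cat P)$ is a prime contained in $\cat P$, and it equals $\cat P$ by minimality. The same holds for $\beta$.

By Proposition~\ref{prop:surj}, there is a homological prime $\gm$ with $\phi(\gm)=\cat P$. Lemma~\ref{lem:pullback} provides homological primes $\gn_\alpha\supseteq\hat\alpha^{-1}(\gm)$ and $\gn_\beta\supseteq\hat\beta^{-1}(\gm)$, both lying over $\cat P$. Consider the exact sequence
\[
  0\to\ker h(f)\to\unit\to\im h(f)\to0
\]
in $\fpmod(\cat K)$. The exact functor $\hat\alpha$ kills $\ker h(f)$, because $\alpha(f)$ is split injective. The exact functor $\hat\beta$ kills $\im h(f)$, because $\beta(f)=0$. Hence $\ker h(f)\in\gn_\alpha$ and $\im h(f)\in\gn_\beta$. No proper Serre $\otimes$-ideal contains both objects, so $\gn_\alpha\neq\gn_\beta$.
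\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:nos}]
The pointed object $\unit\to0$ of $\cat B$ classifies a 2-ring map $\Apoi\to\cat B$. As $\cat B$ is nonzero, so is $\Apoi$, and its spectrum has a closed point by Proposition~\ref{prop:closed}. Now combine Theorem~\ref{thm:degenerations} with Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Localizations and the exact-nilpotence condition}

The counterexample of \cite{BHR26} is located in a localization of $\Apoi$ and is phrased in terms of nilpotence. We close by showing that the same two functors apply there. A tt-category is \emph{local} if its zero ideal is prime. The \emph{exact-nilpotence condition} \cite{Bal20a,Hys24} for a fiber sequence $Y\xrightarrow{g}\unit\xrightarrow{f}X$ in a local tt-category asks for an object $z\neq0$ such that $z\otimes f$ or $z\otimes g$ is $\otimes$-nilpotent.

\begin{corollary}\label{cor:localization}
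Let $S$ be any set of morphisms of the form $\Sigma^n\unit\to\unit$ in $\Apoi$. Let $\cat K$ be the idempotent completion of the Verdier quotient of $\Apoi$ by the thick $\otimes$-ideal generated by their cofibers. For every closed point $\cat P\in\Spc(\cat K)$, the fiber $\phi^{-1}(\cat P)$ has at least two elements, and the universal fiber sequence violates the exact-nilpotence condition in $\cat K/\cat P$.
\end{corollary}

\begin{proof}
Let $\theta=\gr\circ\Phi$ be as in Lemma~\ref{lem:spread}, and let $s\in S$. Since $c\mapsto c(0)$ is fully faithful, $\Phi(s)=s'(0)$ for some $s'$. Applying $u$ gives $s'=s$, and applying $\gr$ then gives $\theta(s)=s$. So $\alpha$ and $\beta$ descend to degenerations of the Verdier quotient. Their extensions to $\cat K$ are still degenerations, because for $z\in\cat K$ the object $z\oplus\Sigma z$ comes from the Verdier quotient. Proposition~\ref{prop:criterion} now gives the first claim.

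It also shows that $\alpha$ and $\beta$ induce endofunctors of the local category $\cat K/\cat P$ that kill no nonzero object. Let $z\neq0$ in $\cat K/\cat P$. Then all tensor powers of $\alpha(z)$ and of $\beta(z)$ are nonzero. Every tensor power of $\alpha(z\otimes f)$ is therefore split injective with nonzero source. Since $\beta(f)=0$, the map $\beta(g)$ is split surjective, so every tensor power of $\beta(z\otimes g)$ is split surjective with nonzero target. Thus neither $z\otimes f$ nor $z\otimes g$ is $\otimes$-nilpotent.
\end{proof}

\begin{remark}
Taking $\cat B=\cat D^b(\QQ)$ and letting $S$ consist of all nonzero homogeneous endomorphisms of the unit gives the category $\Apoi_\eta$ of \cite{BHR26}. That paper also proves that $\Apoi_\eta$ is nonzero and local. We neither use nor reprove this structural fact. Given it, the closed point is the zero ideal, and Corollary~\ref{cor:localization} yields the other assertions of \cite[Theorem 5.7]{BHR26}.
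\end{remark}

\end{document}
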